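\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}

\title[Unique ergodicity of random walks on tori]{An arithmetic
characterisation of unique ergodicity for simple random walks on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the Markov chain on the torus $\bb T^d$ with transition operator
\begin{equation*}
(P\varphi)(x) \;=\; p(x)\,\varphi(x+\alpha) \,+\, [1-p(x)]\,\varphi(x-\alpha)\;,
\end{equation*}
where $p\colon \bb T^d\to(0,1)$ is smooth and the translation by $\alpha$ is minimal. In every dimension, we determine the vectors $\alpha$ for which the stationary measure is unique for all $p$. The answer is an explicit condition on the small divisors of $\alpha$. If it holds, the law of the chain converges, uniformly in the starting point. If it fails, some smooth $p$ admits a continuum of mutually singular stationary measures. On $\bb T^2$ the condition holds for every vector which is not singular in the sense of Khintchine, and this bound is optimal even for real-analytic $p$.

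The proof treats stationary measures as Gibbs states of a multi-scale potential, and compares the width of its wells with the resonances of $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Fix $d\ge 1$ and a vector $\alpha\in[0,1)^d$ which is \emph{totally irrational}, meaning that $1,\alpha_1,\dots,\alpha_d$ are linearly independent over $\bb Q$. Let $\bb T^d=\bb R^d/\bb Z^d$. For a function $p\colon\bb T^d\to(0,1)$ of class $C^\infty$, consider the Markov operator
\begin{equation}
\label{01}
(P\varphi)(x) \;:=\; p(x)\,\varphi(x+\alpha) \,+\, [1-p(x)]\,\varphi(x-\alpha)\;.
\end{equation}
It describes the environment seen from the nearest-neighbour walk on $\bb Z$ which jumps from $n$ to $n+1$ with probability $p(x+n\alpha)$. By compactness, $P$ has a stationary probability measure. The problem solved here is to find all vectors $\alpha$ for which this measure is unique, whatever the smooth function $p$.

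Our first result is a dichotomy, governed by the arithmetic condition (U) of Definition \ref{d01}. Under (U), for every $p$ there is a single stationary measure $\nu$, and $P^n\varphi\to\nu(\varphi)$ uniformly for each continuous $\varphi$. For every $\alpha$ which violates (U), there is a smooth $p$ with a continuum of mutually singular stationary measures.

Our second result compares (U) with classical notions of Diophantine approximation. Write $\Vert\cdot\Vert$ for the distance to $\bb Z$, and let
\begin{equation*}
\eta_\alpha(M) \;:=\; \min\big\{\,\Vert k\cdot\alpha\Vert : k\in\bb Z^d\,,\; 0<|k|\le M\,\big\}\;.
\end{equation*}
Uniqueness holds as soon as $\limsup_M M^2\eta_\alpha(M)>0$. This includes every irrational number and, for $d=2$, every non-singular vector. The factor $M^2$ cannot be replaced by any function of larger order, even if $p$ is required to be real-analytic.

\subsection*{Stationary measures as Gibbs states}

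The chain \eqref{01} was studied by Sinai \cite{Sin}, who proved uniqueness and convergence for Diophantine $\alpha$. No arithmetic assumption is needed if $h=\log[p/(1-p)]$ has non-zero mean. If the mean vanishes and $\alpha$ is Liouville, the equation $h(x)=g(x)-g(x-\alpha)$ has in general no solution. The potential of the walk then has wells on infinitely many scales. Dolgopyat, Fayad and Saprykina \cite{DFS} showed, for $d=1$, that such a walk generically obeys no limit theorem and has no absolutely continuous stationary measure.

Nevertheless, Conze and Guivarc'h \cite{CG} proved uniqueness for every irrational rotation of the circle. Another proof is given in \cite{Cz1}, where the problem in higher dimensions is pointed out. The convergence of $P^n\varphi$ on the circle is due to Czudek and Dolgopyat \cite{CD}. The main tool on the circle is the Denjoy--Koksma inequality, which Yoccoz \cite{Yoc} showed to fail on $\bb T^2$.

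For $d\ge2$ uniqueness may fail too. Chevallier \cite{Che} gave a Lipschitz example. In the work closest to ours, Czudek \cite{Cz2} constructed a vector $\alpha\in\bb T^2$ and a real-analytic $p$ with more than one stationary measure, and obtained positive results for suitable classes of functions $p$. These results leave open which Liouville vectors force uniqueness for all $p$.

We regard a stationary measure as a Gibbs state $e^{g}\,dx/Z$, where $g$ is the divergent Fourier series which formally solves the equation above. Uniqueness holds if, at infinitely many scales, the orbits of the translation equidistribute at a resolution finer than the wells of the truncated series. The proof uses only a bound on the Hessian of the truncation, and this is the origin of the exponent $2$.

In the opposite case, we couple each scale to the next one. This embeds in $g$ a chain of plane rotators with growing couplings, which has a phase transition. The phenomenon is classical for inhomogeneous spin chains \cite[Section 6.1]{Geo}. Since our rotators are not independent, we control them by an elementary form of the Gaussian domination of Fr\"ohlich, Simon and Spencer \cite{FSS}.

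Section \ref{sec2} contains the statements. In Section \ref{sec3} we pass to conformal measures and formulate the two propositions on which the argument rests. Uniqueness is proved in Section \ref{sec4}. Chains of rotators are analysed in Section \ref{sec5}, and applied in Sections \ref{sec6} and \ref{sec7}. Appendix \ref{secA} extracts a hierarchy of resonances from the failure of (U).

\section{Notation and Results}
\label{sec2}

Throughout, $|\cdot|$ is the supremum norm of a vector, $|\cdot|_2$ is the Euclidean norm, and $\alpha$ is totally irrational. Smooth means $C^\infty$, and stationary measures are probability measures. The function $p$ is said to be \emph{symmetric} if
\begin{equation}
\label{02}
h \;:=\; \log\frac{p}{1-p}
\end{equation}
has mean zero with respect to the Lebesgue measure.

For $r\ge1$ and an integer $N\ge1$, denote by $\mc A_r(N)$ the set of vectors
\begin{equation}
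\label{03}
m \;=\; b \,+\, \sum_{i=1}^d n_i\,k_i\;,
\end{equation}
where $b$, $k_i\in\bb Z^d$ and $n_i\in\bb Z$ satisfy
\begin{equation}
\label{04}
|b|\le N\;,\qquad 0<|k_i|\le N\;,\qquad n_i^2\,|k_i|^r\,\Vert k_i\cdot\alpha\Vert\,\le\,1\;.
\end{equation}
Thus $\mc A_r(N)$ is the cube of radius $N$, stretched in the directions of the strong resonances of $\alpha$.

\begin{definition}
\label{d01}
The vector $\alpha$ satisfies \emph{condition} (U) if there exist $r\ge1$ and infinitely many integers $N$ such that
\begin{equation}
\label{05}
\Vert m\cdot\alpha\Vert \,\ge\, N^{-r}\quad\text{for all}\;\; m\in\mc A_r(N)\setminus\{0\}\;.
\end{equation}
\end{definition}

\begin{theorem}
\label{mt1}
Let $d\ge1$.
\begin{enumerate}
\item[{\rm (a)}] Assume that $\alpha$ satisfies {\rm (U)}. Then, for every smooth $p\colon\bb T^d\to(0,1)$, the operator $P$ has a unique stationary measure $\nu$, and
\begin{equation*}
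\lim_{n\to\infty}\,\sup_{x\in\bb T^d}\big|\,(P^n\varphi)(x)-\nu(\varphi)\,\big| \;=\;0
\quad\text{for all}\;\;\varphi\in C(\bb T^d)\;.
\end{equation*}
\item[{\rm (b)}] Assume that $\alpha$ does not satisfy {\rm (U)}. Then there exists a smooth symmetric $p$ for which $P$ has a family $(\nu_\theta:\theta\in\bb T)$ of mutually singular stationary measures. These functions $p$ are $C^\infty$-dense among the smooth symmetric ones.
\end{enumerate}
\end{theorem}

The next theorem gives a simpler sufficient condition, and shows that its dependence on $M$ is the best possible.

\begin{theorem}
\label{mt2}
\begin{enumerate}
\item[{\rm (a)}] Assume that there exist $c>0$, $\tau\ge0$ and infinitely many integers $M$ such that
\begin{equation}
\label{06}
\Vert k\cdot\alpha\Vert \,\ge\, \frac{c}{|k|^{\tau}\,M^{2}}\quad\text{for all}\;\; 0<|k|\le M\;.
\end{equation}
Then $\alpha$ satisfies {\rm (U)}.
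\item[{\rm (b)}] Let $\Psi\colon\bb N\to(0,\infty)$ tend to infinity. There exist a totally irrational $\alpha\in\bb T^2$ and a real-analytic $p$ such that $\eta_\alpha(M)\ge 1/[M^2\Psi(M)]$ for infinitely many $M$, and $P$ has infinitely many mutually singular stationary measures.
\end{enumerate}
\end{theorem}

Recall that $\alpha\in\bb T^2$ is \emph{singular} if $M^2\eta_\alpha(M)\to0$, see \cite{Khi}.

\begin{corollary}
\label{c01}
The conclusion of Theorem \ref{mt1}{\rm (a)} holds for all irrational $\alpha\in\bb T$ and all non-singular $\alpha\in\bb T^2$. In every dimension it holds for all Diophantine vectors, and for a dense $G_\delta$ set of vectors. The conclusion of Theorem \ref{mt1}{\rm (b)} holds for every $\alpha$ such that $M^r\eta_\alpha(M)\to0$ for all $r$.
\end{corollary}

\begin{proof}
Non-singular vectors of $\bb T^2$ and Diophantine vectors satisfy \eqref{06} by definition. If $d=1$ and $q\ge2$ is the denominator of a convergent of $\alpha$, then $\eta_\alpha(q-1)\ge1/(2q)$, which gives \eqref{06}.

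The set $O_M$ of vectors such that $\Vert k\cdot\alpha\Vert>|k|^{-d-1}M^{-2}$ for all $0<|k|\le M$ is open. Almost every vector belongs to $O_M$ for all large $M$. Hence $\limsup_M O_M$ is a dense $G_\delta$ set on which \eqref{06} holds.

The last assertion holds because $\mc A_r(N)$ contains all integer vectors of norm at most $N$.
\end{proof}

\section{Sketch of the proof}
\label{sec3}

Let $Tx=x+\alpha$, and denote by $T_*\lambda$ the image of a measure $\lambda$ under $T$. Given a continuous function $h$, a finite positive measure $\lambda$ is called \emph{$h$-conformal} if
\begin{equation}
\label{07}
\lambda \;=\; e^{h}\,T_*\lambda\;.
\end{equation}
The Lebesgue measure is $0$-conformal. Moreover, for every continuous $g$,
\begin{equation}
\label{08}
\text{$\lambda$ is $h$-conformal}\quad\Longleftrightarrow\quad
\text{$e^g\lambda$ is $(h+g-g\circ T^{-1})$-conformal}\;.
\end{equation}
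The following reduction goes back to \cite{Sin,CG}. We include its short proof.

\begin{lemma}
\label{l01}
Let $h$ be given by \eqref{02}. If $p$ is symmetric, a probability measure $\nu$ is stationary if and only if $p\nu$ is $h$-conformal. If $p$ is not symmetric, the stationary measure is unique and equivalent to the Lebesgue measure.
\end{lemma}

\begin{proof}
Let $\lambda=p\nu$, and let $W\mu=T^{-1}_*(e^{-h}\mu)$. Both $W$ and $W^{-1}\mu=e^hT_*\mu$ preserve positivity. Since $(1-p)\nu=e^{-h}\lambda$, the flux $j=\lambda-W\lambda$ satisfies $T_*j-j=\nu P-\nu$. Hence $\nu$ is stationary if and only if $\lambda-W\lambda=c\,dx$ for some $c\in\bb R$. In this case, for all $n\ge1$,
\begin{equation}
\label{09}
\lambda \;=\; W^n\lambda + c\sum_{i=0}^{n-1}W^i(dx)
\;=\; W^{-n}\lambda - c\sum_{i=1}^{n}W^{-i}(dx)\;.
\end{equation}

Let $\bar h$ be the mean of $h$. By Jensen's inequality, the mass of $W^i(dx)$ is at least $e^{-i\bar h}$ for all $i\in\bb Z$. If $\bar h=0$, the finiteness of $\lambda$ therefore forces $c=0$, which is \eqref{07}.

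If $\bar h>0$, the mass of $W^n\lambda$ tends to $0$, because the Birkhoff averages of $h$ converge uniformly. Thus $\lambda=c\sum_{i\ge0}W^i(dx)$, and $c>0$ is fixed by the normalisation of $\nu$. If $\bar h<0$, use the second identity in \eqref{09}.
\end{proof}

Every smooth mean-zero function $h$ arises from the symmetric function $p=1/(1+e^{-h})$, which is real-analytic if $h$ is. It is therefore enough to study conformal measures.

Here is the reason for condition (U); this paragraph is not used in the proofs. The mode $k$ of $h$ enters the formal potential $g$ with an amplitude $J$ of order $|\hat h(k)|/\Vert k\cdot\alpha\Vert$. It creates wells of width $J^{-1/2}$ in the variable $k\cdot x$, so that $e^g$ contains the harmonics $nk$ with $n^2\lesssim J$. The set $\mc A_r(N)$ thus collects the frequencies present in the Gibbs density truncated at $N$. Condition \eqref{05} says that none of them is resonant enough to be affected by the later scales.

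The first proposition gives uniqueness. It is stated for $T^2$ in order to handle the parity of the walk.

\begin{proposition}
\label{p01}
Assume {\rm (U)}, and let $h$ be smooth with mean zero. There is at most one probability measure $\lambda$ such that
\begin{equation}
\label{10}
\lambda \;=\; e^{\,h+h\circ T^{-1}}\;T^2_*\lambda\;.
\end{equation}
\end{proposition}

The second proposition produces conformal measures. By a \emph{chain} we mean a sequence $(w_j:j\ge0)$ in $\bb Z^d$, together with decompositions
\begin{equation}
\label{11}
w_j-w_{j-1}\;=\;\sum_{i\in I_j}q_i\,\ell_i\;,\qquad j\ge1\;.
\end{equation}
Here the index sets $I_j$ are disjoint and have at most $d+1$ elements, $q_i\in\bb Z\setminus\{0\}$, and $\ell_i\in\bb Z^d$. The \emph{couplings} of the chain are $J_i:=j^4q_i^2$, $i\in I_j$. A vector $y\in\bb R^d$ is \emph{admissible} if $\sum_iJ_i\Vert\ell_i\cdot y\Vert<\infty$. In this case the series
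\begin{equation}
\label{12}
U_y(x)\;:=\;\sum_iJ_i\,\big\{\cos 2\pi\ell_i\cdot x\,-\,\cos2\pi\ell_i\cdot(x-y)\big\}
\end{equation}
converges uniformly and has mean zero.

\begin{proposition}
\label{p02}
Consider a chain for which $\alpha$ is admissible and $\Vert w_j\cdot\alpha\Vert\to0$, and let $h=U_\alpha$. Let $\theta\in\bb T$, and assume that $w_j\cdot y\to\theta$ in $\bb T$ for some admissible $y$. Then there is an $h$-conformal probability measure carried by
\begin{equation*}
E_\theta\;:=\;\{\,x\in\bb T^d: w_j\cdot x\to\theta \text{ in }\bb T\,\}\;.
\end{equation*}
\end{proposition}

The sets $E_\theta$ are disjoint. To prove non-uniqueness, we shall thus build a chain for which $h$ is regular and many values of $\theta$ are attained.

\section{Proof of Theorem \ref{mt1}{\rm (a)}}
\label{sec4}

We first prove Proposition \ref{p01}. Fix $r$ as in (U). All limits in this proof are taken as $N\to\infty$ along the integers for which \eqref{05} holds. Let $M=N/d$, $e_k(x)=e^{2\pi ik\cdot x}$, and
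\begin{equation*}
g\;=\;g_N\;:=\;\sum_{0<|k|\le M}\frac{\hat h(k)}{1-e^{-2\pi ik\cdot\alpha}}\;e_k\;.
\end{equation*}
The function $g$ is real, and $g-g\circ T^{-1}$ is the Fourier series of $h$ truncated at $M$. Let $\lambda$ be a probability measure satisfying \eqref{10}. We prove that, for every trigonometric polynomial $\varphi$,
\begin{equation}
\label{13}
\lambda(\varphi)\;=\;\lim_{N}\;\frac{\int\varphi\,e^{g}\,dx}{\int e^{g}\,dx}\;\cdot
\end{equation}
As the right-hand side does not involve $\lambda$, the proposition follows.

\smallskip\noindent{\bf Step 1: Coordinates adapted to the wells.}
Set $a_k=(|k|^r\Vert k\cdot\alpha\Vert)^{-1/2}$. Let $K\subset\bb R^d$ be the convex hull of the vectors $\pm a_kk$, $0<|k|\le M$, and of the coordinate vectors multiplied by $\pm M$. We claim that
\begin{equation}
\label{14}
K\cap\bb Z^d\;\subset\;\mc A_r(N)\;.
\end{equation}
A point $m\in K$ lies on a segment joining the origin to a facet of $K$. By Carath\'eodory's theorem applied in this facet, $m$ is a combination of at most $d$ generators with coefficients in $[0,1]$. In each term $c\,a_kk$, replace $c\,a_k$ by its integer part, and discard the terms coming from coordinate vectors. The resulting sum $\sum_in_ik_i$ satisfies \eqref{04}, and differs from $m$ by a vector of norm at most $dM=N$. This proves \eqref{14}.

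By \eqref{05}, $a_k\le N^{r/2}$ for $0<|k|\le M$. Hence
\begin{equation}
\label{15}
\#(K\cap\bb Z^d)\;\le\;(3N^{r+1})^d\;.
\end{equation}

Let $B$ be the closed Euclidean unit ball. By John's theorem for symmetric convex bodies, there is an invertible matrix $Q$ such that $QB\subset K\subset\sqrt d\,QB$. Let $\Lambda$ be the transpose of $Q^{-1}$. For a function $F$ on $\bb T^d$, denote by $DF(x)$ and $D^2F(x)$ the gradient and the Hessian at $z=0$ of $z\mapsto F(x+\Lambda z)$. Thus $De_k=2\pi i\,(Q^{-1}k)\,e_k$.

The set $K$ contains $Mk/(d|k|)$ for all $k\ne0$, and $a_kk$ for $0<|k|\le M$. Therefore,
\begin{equation}
\label{16}
|Q^{-1}k|_2\le \frac{d^{3/2}\,|k|}{M}\;\;\text{for all } k\;,\qquad
|Q^{-1}k|_2^2\le d\,|k|^r\,\Vert k\cdot\alpha\Vert\;\;\text{for } 0<|k|\le M\;.
\end{equation}
Since $|1-e^{2\pi i\theta}|\ge4\Vert\theta\Vert$, the operator norm of $D^2g$ is everywhere bounded by
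\begin{equation*}
\epsilon\;:=\;\frac1N\,+\,\pi^2d\,\sum_{k\ne0}|\hat h(k)|\,
\min\Big\{\,|k|^r\,,\,\frac{d^2\,|k|^2}{M^2\,\Vert k\cdot\alpha\Vert}\,\Big\}\;.
\end{equation*}
As $h$ is smooth, $\epsilon\to0$ by dominated convergence. We assume below that $\epsilon\le1$.

\smallskip\noindent{\bf Step 2: Equidistribution at the scale of the wells.}
Let $\mu$ be the probability measure proportional to $e^{-g}\lambda$. By \eqref{10}, $\mu=e^{R}\,T^2_*\mu$, where
\begin{equation*}
R\;=\;h+h\circ T^{-1}-(g-g\circ T^{-2})\;.
\end{equation*}
This function is the sum of two tails of the Fourier series of $h$, so that $\sup|R|$ decays faster than any power of $N$. Integrating $e_m$ against both sides of $\mu=e^RT^2_*\mu$ gives
\begin{equation*}
|1-e^{4\pi im\cdot\alpha}|\;|\mu(e_m)|\;\le\;e^{\sup|R|}-1\;.
\end{equation*}
If $m\ne0$ and $2m\in K$, the first factor is at least $4N^{-r}$, by \eqref{14} and \eqref{05}. In view of \eqref{15},
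\begin{equation*}
\delta\;:=\;\sum_{m\ne0\,,\;2m\in K}|\mu(e_m)|\;\longrightarrow\;0\;.
\end{equation*}

Fix an even Schwartz function $\kappa\ge0$ on $\bb R^d$, with $\int\kappa=1$ and $\kappa(0)>0$, whose Fourier transform is supported in $B/2$. A multiple of the square of the Fourier transform of a narrow, even, non-negative bump function will do. Set
\begin{equation*}
(\mc SF)(x)\;:=\;\int_{\bb R^d}\kappa(z)\,F(x+\Lambda z)\,dz\;.
\end{equation*}
Then $\mc Se_m=\hat\kappa(Q^{-1}m)\,e_m$. The multiplier is bounded by $1$ in absolute value, and vanishes unless $2m\in K$. Consequently, for all continuous $F$ and all $y\in\bb R^d$,
\begin{equation}
\label{17}
\Big|\int(\mc SF)(x+y)\,\mu(dx)\,-\int F\,dx\,\Big|\;\le\;\delta\int|F|\,dx\;.
\end{equation}

\smallskip\noindent{\bf Step 3: Removing the smoothing.}
Let $\Phi=(|Dg|_2+\epsilon)\,e^g$. An integration by parts on the torus yields
\begin{equation*}
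\int|Dg|_2^2\,e^g\,dx\;=\;-\int\operatorname{tr}(D^2g)\,e^g\,dx\;\le\;d\,\epsilon\int e^g\,dx\;.
\end{equation*}
Hence, by the Cauchy--Schwarz inequality,
\begin{equation}
\label{18}
\int\Phi\,dx\;\le\;(\sqrt{d\epsilon}+\epsilon)\int e^g\,dx\;.
\end{equation}

Fix $x\in\bb T^d$ and $z\in B$. The bound on $D^2g$ gives $|Dg(x)|_2\le|Dg(x\pm\Lambda z)|_2+\epsilon$ for both signs. It also gives $g(x+\Lambda z)+g(x-\Lambda z)\ge2g(x)-\epsilon$, so that $g(x\pm\Lambda z)\ge g(x)-1/2$ for at least one sign. Thus
\begin{equation*}
\Phi(x)\;\le\;4\,\{\Phi(x+\Lambda z)+\Phi(x-\Lambda z)\}\;.
\end{equation*}
Integrate this inequality against $\kappa$ over $B$ to get $\Phi\le C_0\,\mc S\Phi$, where $C_0$ depends only on $\kappa$. By \eqref{17} and \eqref{18},
\begin{equation}
\label{19}
\sup_{y\in\bb R^d}\int\Phi(x+y)\,\mu(dx)\;\le\;C_0\,(1+\delta)\int\Phi\,dx\;=\;o(1)\int e^g\,dx\;.
\end{equation}

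Let now $F=\varphi\,e^g$. By the first bound in \eqref{16}, $|D\varphi|_2=O(1/N)=O(\epsilon)$. Hence $|DF|_2\le C_\varphi\Phi$, with $C_\varphi$ independent of $N$. By \eqref{19},
\begin{equation*}
|\mu(F)-\mu(\mc SF)|\;\le\;\int_{\bb R^d}\kappa(z)\,|z|_2\int_0^1\!\!\int|DF(x+t\Lambda z)|_2\,\mu(dx)\,dt\,dz\;=\;o(1)\int e^g\,dx\;.
\end{equation*}
Combining this estimate with \eqref{17}, we obtain
\begin{equation*}
\mu(\varphi\,e^g)\;=\;\int\varphi\,e^g\,dx\,+\,o(1)\int e^g\,dx\;.
\end{equation*}
This applies in particular to $\varphi=1$. Since $\lambda(\varphi)=\mu(\varphi e^g)/\mu(e^g)$, identity \eqref{13} holds, and Proposition \ref{p01} is proved. \qed

\smallskip
The deduction of convergence from the unique ergodicity of $P^2$, in the last paragraph below, is also found in \cite{CD}.

\begin{proof}[Proof of Theorem \ref{mt1}{\rm (a)}]
An $h$-conformal measure satisfies \eqref{10}. By Lemma \ref{l01} and Proposition \ref{p01}, $P$ has a unique stationary measure $\nu$.

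Let $\nu'$ be stationary for $P^2$. Then $(\nu'+\nu'P)/2=\nu$, so that $\nu'=\psi\nu$ with $0\le\psi\le2$. Moreover,
\begin{equation*}
\int\psi\,P^2\psi\,d\nu\;=\;\nu'(P^2\psi)\;=\;\int\psi^2\,d\nu\;.
\end{equation*}
Hence $\psi(X_2)=\psi(X_0)$ almost surely for the Markov chain $(X_n)$ started from $\nu$. In particular, $\psi\circ T^2=\psi$ holds $\nu$-almost everywhere.

If $p$ is symmetric, both $p\nu$ and $\psi p\nu$ then solve \eqref{10}, and $\psi$ is constant by Proposition \ref{p01}. Otherwise, $\nu$ is equivalent to the Lebesgue measure, and $\psi$ is constant because $T^2$ is ergodic. Thus $\nu$ is the only stationary measure of $P^2$. By compactness, $\varphi_l:=l^{-1}\sum_{0\le i<l}P^{2i}\varphi$ converges uniformly to $\nu(\varphi)$.

Finally, $P^2=cI+(1-c)P'$ for some $0<c<1$ and some Markov operator $P'$. The binomial laws with parameters $(n,1-c)$ and $(n+1,1-c)$ are asymptotically equal in total variation. Hence $P^{2n+2}\varphi-P^{2n}\varphi\to0$ uniformly, and so $P^{2n}(\varphi-\varphi_l)\to0$ uniformly for each $l$. Letting $l\to\infty$ shows that $P^{2n}\varphi\to\nu(\varphi)$ uniformly. Apply $P$ to obtain the odd times.
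\end{proof}

\section{Chains of rotators}
\label{sec5}

The angles $\ell_i\cdot x$ of a chain may satisfy many linear relations. The following estimate is insensitive to them.

\begin{lemma}
\label{l02}
Let $G(x)=\sum_iJ_i\cos2\pi\ell_i\cdot x$ be a finite sum with $J_i>0$ and $\ell_i\in\bb Z^d$. Denote by $E$ the expectation with respect to the probability measure proportional to $e^Gdx$. Then $E\,\Vert\ell_i\cdot x\Vert\le2J_i^{-1/2}$ for each $i$.
\end{lemma}

\begin{proof}
Write $J=J_i$, $\phi=2\pi\ell_i\cdot x$ and $G=J\cos\phi+G'$. For $a\in\bb R$, let
\begin{equation*}
Z(a)\;=\;\int e^{J\cos(\phi-a)+G'}\,dx\;.
\end{equation*}
The functions $t\mapsto e^{J\cos t}$ and $e^{G'}$ have non-negative Fourier coefficients, as is seen by expanding the exponentials. Hence $Z(a)=\sum_nc_ne^{-ina}$ with $c_n\ge0$, and $Z(a)\le Z(0)$.

The inequality $Z''(0)\le0$ reads $J^2E\sin^2\phi\le J\,E\cos\phi$, so that $E\sin^2\phi\le1/J$. The inequality $Z(\pi)\le Z(0)$ reads $E\,e^{-2J\cos\phi}\le1$, so that the event $\{\cos\phi\le-1/2\}$ has probability at most $e^{-J}$. Outside this event, $\Vert\ell_i\cdot x\Vert\le|\sin\phi|$. Therefore $E\Vert\ell_i\cdot x\Vert\le J^{-1/2}+e^{-J}\le2J^{-1/2}$.
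\end{proof}

\begin{proof}[Proof of Proposition \ref{p02}]
We start with $\theta=0$. Choose positive numbers $B_n\to\infty$ such that $B_n\Vert w_n\cdot\alpha\Vert\to0$, and set
\begin{equation*}
G_n(x)\;=\;\sum_{j=1}^n\sum_{i\in I_j}J_i\cos2\pi\ell_i\cdot x\;+\;B_n\cos2\pi w_n\cdot x\;.
\end{equation*}
The last term acts as a boundary condition. Let $\lambda_n$ be the probability measure proportional to $e^{G_n}dx$. By \eqref{08}, it is conformal for $G_n-G_n\circ T^{-1}$, and these functions converge uniformly to $h$. Hence a weak limit point $\lambda$ of $(\lambda_n)$ is $h$-conformal.

By Lemma \ref{l02} and \eqref{11}, for $1\le j\le n$,
\begin{equation*}
\int\Vert(w_j-w_{j-1})\cdot x\Vert\,d\lambda_n\le\frac{2(d+1)}{j^2}\;,\qquad
\int\Vert w_n\cdot x\Vert\,d\lambda_n\le\frac{2}{\sqrt{B_n}}\;\cdot
\end{equation*}
Summing these bounds, $\int\Vert w_j\cdot x\Vert\,d\lambda_n\le2(d+1)/j+2B_n^{-1/2}$. As the integrands are continuous, we may pass to the limit:
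\begin{equation*}
\int\Vert(w_j-w_{j-1})\cdot x\Vert\,d\lambda\le\frac{2(d+1)}{j^2}\;,\qquad
\int\Vert w_j\cdot x\Vert\,d\lambda\le\frac{2(d+1)}{j}\;\cdot
\end{equation*}
By the first bound, $w_j\cdot x$ converges $\lambda$-almost surely. By the second one, the limit is $0$. Thus $\lambda(E_0)=1$.

Let now $y$ be as in the statement, and let $\lambda^y$ be the image of $\lambda$ under $x\mapsto x+y$. This measure is carried by $E_\theta$ and is conformal for $h(\cdot-y)$. A term by term comparison in \eqref{12} shows that
\begin{equation*}
h(x-y)+U_y(x)-U_y(x-\alpha)\;=\;h(x)\;.
\end{equation*}
By \eqref{08}, the finite measure $e^{U_y}\lambda^y$ is $h$-conformal. It remains to normalise it.
\end{proof}

\section{Proof of Theorem \ref{mt1}{\rm (b)}}
\label{sec6}

It is convenient to work in $\bb Z^{d+1}$. For $v=(v',v'')\in\bb Z^d\times\bb Z$, let
\begin{equation*}
L(v)\;:=\;v'\cdot\alpha+v''\;.
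\end{equation*}
Note that $\Vert v'\cdot\alpha\Vert\le|L(v)|$, and that $L(v)\ne0$ for $v\ne0$. A vector is \emph{primitive} if the greatest common divisor of its coordinates is $1$.

\begin{definition}
\label{d02}
Let $k$, $m\in\bb Z^{d+1}$ be primitive, let $s\ge1$, and let $t\ge2$ be a power of $2$. A \emph{link} from $k$ to $m$, of \emph{order} $s$ and \emph{scale} $t$, is a decomposition
\begin{equation*}
m\;=\;v_0+\sum_{i=1}^en_i\,v_i\;,\qquad 0\le e\le d\;,
\end{equation*}
with $n_i\in\bb Z$, $v_0\in\bb Z^{d+1}$ and $v_1,\dots,v_e\in\bb Z^{d+1}\setminus\{0\}$, which has the following properties. With $V=\max_{0\le i\le e}|v_i|$,
\begin{gather}
\label{20}
n_i^2\,|L(v_i)|\le(t\,|v_i|)^{-s}\quad\text{for}\;\;1\le i\le e\;,\\
\label{21}
|L(k)|\le(tV)^{-s}\;,\qquad|L(v_i)|\le(tV)^{-s}\quad\text{for}\;\;0\le i\le e\;.
\end{gather}
The \emph{size} of the link is the largest of the numbers $t$, $|m|$, $V$, $|n_1|,\dots,|n_e|$.
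\end{definition}

The failure of (U) is used only through the next result, proved in Appendix \ref{secA}.

\begin{proposition}
\label{p03}
Assume that {\rm (U)} fails. There exist primitive vectors $m_j$, $j\ge0$, and, for each $j\ge1$, a link from $m_{j-1}$ to $m_j$ whose order $s_j$, scale $t_j$ and size $X_j$ satisfy
\begin{equation}
\label{22}
s_j\to\infty\;,\qquad t_{j+1}\ge X_j^6\;.
\end{equation}
\end{proposition}

Fix such a sequence. By \eqref{22}, $t_j\ge2^{6^{j-1}}\ge j^4$, and $t_l^2$ divides $t_j$ whenever $l<j$. When $j$ is fixed, we write $t$, $s$, $v_i$, $n_i$, $V$ for the data of the $j$-th link. The implied constants below do not depend on $j$.

\smallskip\noindent{\bf Step 1: The chain.}
Write $n_i=t\,q_{j,i}+\rho_i$, with integers $|q_{j,i}|\le|n_i|/t$ and $|\rho_i|<t$. Let $u_j=v_0+\sum_i\rho_iv_i$, so that
\begin{equation}
\label{23}
m_j\;=\;u_j+t\sum_{i=1}^eq_{j,i}\,v_i\;.
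\end{equation}
Set $w_0=m_0$ and, for $j\ge1$,
\begin{equation*}
w_j=t_j\,m_j\;,\qquad\ell_{j,0}=t_j\,u_j-w_{j-1}\;,\qquad q_{j,0}=1\;,\qquad\ell_{j,i}=t_j^2\,v_i\quad(1\le i\le e)\;.
\end{equation*}
By \eqref{23}, $w_j-w_{j-1}=\sum_{i=0}^eq_{j,i}\ell_{j,i}$. Discard the terms with $q_{j,i}=0$, and project all vectors on their first $d$ coordinates. This defines a chain, with couplings
\begin{equation*}
J_{j,0}=j^4\le t\;,\qquad J_{j,i}=j^4q_{j,i}^2\le n_i^2\quad(i\ge1)\;.
\end{equation*}
By \eqref{21} for the next link, $|L(w_j)|\le t_j/t_{j+1}\to0$.

\smallskip\noindent{\bf Step 2: Smoothness.}
Fix an integer $a\ge0$, and take $j\ge2$ so large that $s\ge2a+4$. By \eqref{22}, $|w_{j-1}|\le X_{j-1}^2\le t$ and $t_{j-1}\le t$. Hence, by \eqref{21},
\begin{equation*}
|\ell_{j,0}|\le(d+2)\,t^2\,V\;,\qquad|L(\ell_{j,0})|\le(d+2)\,t^2\,(tV)^{-s}\;.
\end{equation*}
These bounds for $i=0$, and \eqref{20} for $i\ge1$, yield
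\begin{equation}
\label{24}
J_{j,i}\,(1+|\ell_{j,i}|)^a\,|L(\ell_{j,i})|\;=\;O(t^{2a+3-s})\;=\;O(1/t_j)\;.
\end{equation}
Therefore $\alpha$ is admissible, and the series $h=U_\alpha$ converges in $C^a$ for every $a$.

\smallskip\noindent{\bf Step 3: Admissible translations.}
Fix $\theta\in[0,1)$. As $m_j$ is primitive, there is $\zeta_j\in\{0,\dots,t_j-1\}^{d+1}$ such that $m_j\cdot\zeta_j\equiv\lfloor t_j\theta\rfloor$ modulo $t_j$. Let
\begin{equation*}
z\;=\;\sum_{l\ge1}\frac{\zeta_l}{t_l^2}\;\in\;\bb R^{d+1}\;.
\end{equation*}
We compute, modulo $1$, the scalar product of $z$ with the vectors $w_j$, $t_ju_j$ and $\ell_{j,i}$, $i\ge1$.

These vectors belong to $t_j\bb Z^{d+1}$, so the terms with $l<j$ contribute integers. The term $l=j$ contributes an integer for $\ell_{j,i}$. It contributes $\lfloor t_j\theta\rfloor/t_j$ for $w_j$ and, by \eqref{23}, also for $t_ju_j$. The sum of the terms with $l>j$ has norm at most $2/t_{j+1}\le2X_j^{-6}$, while our vectors have norm $O(X_j^3)$. It therefore contributes $O(X_j^{-3})$. In conclusion, for $j\ge2$ and $i\ge1$,
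\begin{equation*}
\Vert w_j\cdot z-\theta\Vert=O(1/t_j)\;,\qquad\Vert\ell_{j,0}\cdot z\Vert=O(1/t_{j-1})\;,\qquad\Vert\ell_{j,i}\cdot z\Vert=O(X_j^{-3})\;.
\end{equation*}
Since $J_{j,0}=j^4$ and $J_{j,i}\le X_j^2$ for $i\ge1$, the sum $\sum_{j,i}J_{j,i}\Vert\ell_{j,i}\cdot z\Vert$ is finite.

Write $z=(z',z'')\in\bb R^d\times\bb R$, and set $y=z'-z''\alpha$. For every $v=(v',v'')\in\bb Z^{d+1}$,
\begin{equation*}
v'\cdot y\;=\;v\cdot z\,-\,z''L(v)\;.
\end{equation*}
By \eqref{24} with $a=0$, the vector $y$ is admissible. As $L(w_j)\to0$, we also have $w_j'\cdot y\to\theta$ in $\bb T$.

\smallskip\noindent{\bf Step 4: Conclusion.}
By Proposition \ref{p02}, each of the disjoint sets $E_\theta$, $\theta\in\bb T$, carries an $h$-conformal probability measure. By Lemma \ref{l01}, each of them carries a stationary measure for $p=1/(1+e^{-h})$.

A real trigonometric polynomial $f$ with mean zero can be written as $g-g\circ T^{-1}$, where $g$ is another one. By \eqref{08}, the same conclusion holds with $h+f$ in place of $h$. The functions $h+f$ are $C^\infty$-dense among the smooth mean-zero functions, which gives the last assertion of the theorem. \qed

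\section{Proof of Theorem \ref{mt2}}
\label{sec7}

\begin{proof}[Proof of Theorem \ref{mt2}{\rm (a)}]
Let $r=\tau+4$. Take a large $M$ for which \eqref{06} holds, and let $N=\lfloor M/2\rfloor$. Consider a non-zero $m\in\mc A_r(N)$, written as in \eqref{03}. By \eqref{04} and \eqref{06},
\begin{equation*}
|n_i\,k_i|\;\le\;|k_i|^{1-r/2}\,\Vert k_i\cdot\alpha\Vert^{-1/2}\;\le\;\frac{M}{\sqrt c\;|k_i|}\;\cdot
\end{equation*}
If $|k_i|\ge2d/\sqrt c$, the last expression is at most $M/(2d)$. Otherwise $k_i$ belongs to a fixed finite set, and the middle expression is bounded independently of $M$. For large $M$, we thus have $|m|\le M$. By \eqref{06} again, $\Vert m\cdot\alpha\Vert\ge c\,M^{-\tau-2}\ge N^{-r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt2}{\rm (b)}]
We define recursively $\alpha^{(j)}\in\bb Q^2$ and $w_j\in\bb Z^2$ such that $w_j\cdot\alpha^{(j)}\in\bb Z$ and the first coordinate of $w_j$ is odd. Let $\alpha^{(0)}=0$ and $w_0=(1,0)$.

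At step $j\ge1$, choose an integer $Q_j\ge1$ such that $Q_j\alpha^{(j-1)}\in\bb Z^2$. Set $b_j=(0,Q_j)$ and $Y_j=2^j|w_{j-1}|+Q_j$, and fix a rational number $0<\delta_j\le e^{-jY_j}$. Then choose a large integer $a_j\equiv1$ modulo $2^j$, and set
\begin{equation*}
w_j=a_j\,w_{j-1}+b_j\;,\qquad\alpha^{(j)}=\alpha^{(j-1)}+\beta_j\;,
\end{equation*}
where $\beta_j\in\bb Q^2$ is the solution of
\begin{equation*}
w_{j-1}\cdot\beta_j=\delta_j\,a_j^{-2}\;,\qquad b_j\cdot\beta_j=-\,\delta_j\,a_j^{-1}\;.
\end{equation*}
Since $w_j\cdot\beta_j=0$, we have $w_j\cdot\alpha^{(j)}\in\bb Z$.

Below, $C_j$ and $c_j$ are positive constants determined before the choice of $a_j$, and each $a_j$ is subject to finitely many lower bounds. As $|\beta_j|\le C_j/a_j$, we may arrange that $\alpha=\lim_j\alpha^{(j)}$ exists and that $|\alpha-\alpha^{(j)}|\le a_j^{-4}$ for all $j\ge1$. For large $a_j$, it follows that
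\begin{equation}
\label{25}
\Vert w_{j-1}\cdot\alpha\Vert\le2\,\delta_j\,a_j^{-2}\;,\qquad\Vert b_j\cdot\alpha\Vert\le2\,\delta_j\;.
\end{equation}

\smallskip\noindent{\it The small divisors.}
Let $M_j=\lfloor c_ja_j\rfloor$, with $c_j$ so small that $Q_jM_j<a_j$ and $|k\cdot(\alpha-\alpha^{(j-1)})|\le1/(2Q_j)$ for $|k|\le M_j$. Fix $0<|k|\le M_j$. If $k\cdot\alpha^{(j-1)}\notin\bb Z$, then $\Vert k\cdot\alpha\Vert\ge1/(2Q_j)$.

Otherwise, $\Vert k\cdot\alpha\Vert=|k\cdot(\alpha-\alpha^{(j-1)})|$. Let $\Delta=\det(w_{j-1},b_j)\ne0$. By Cramer's rule, $\Delta k=\sigma w_{j-1}+\sigma'b_j$, where the integers $\sigma$, $\sigma'$ are not both zero and $|\sigma|\le Q_j|k|<a_j$. Hence $\sigma-a_j\sigma'$ is a non-zero integer, and
\begin{equation*}
\Vert k\cdot\alpha\Vert\;\ge\;|k\cdot\beta_j|-2a_j^{-3}\;=\;\frac{\delta_j\,|\sigma-a_j\sigma'|}{|\Delta|\,a_j^2}-2a_j^{-3}\;\ge\;\frac{\delta_j}{2\,|\Delta|\,a_j^2}\;\cdot
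\end{equation*}
Thus $M_j^2\,\eta_\alpha(M_j)$ is bounded below by a positive constant which does not depend on $a_j$. For large $a_j$, this constant exceeds $1/\Psi(M_j)$, and $M_j\ge j$. This gives the bound in the statement, and shows that $\alpha$ is totally irrational.

\smallskip\noindent{\it The stationary measures.}
Consider the chain given by
\begin{equation*}
w_j-w_{j-1}\;=\;\frac{a_j-1}{2^j}\,\big(2^jw_{j-1}\big)\,+\,b_j\;.
\end{equation*}
Its two modes of level $j$, $2^jw_{j-1}$ and $b_j$, have norm at most $Y_j$. By \eqref{25}, both satisfy $J\Vert\ell\cdot\alpha\Vert\le2j^4e^{-jY_j}$. Hence $\alpha$ is admissible, and the series $h=U_\alpha$ converges locally uniformly on $\bb C^2$. In particular, $p=1/(1+e^{-h})$ is real-analytic. Moreover, $\Vert w_j\cdot\alpha\Vert\to0$.

Let $\theta\in2^{-l}\bb Z$, $l\ge1$. For $j\ge l$, the first coordinates of the vectors $w_j$ are odd and congruent to each other modulo $2^l$. There is thus $y\in2^{-l}\bb Z\times\{0\}$ such that $w_j\cdot y\equiv\theta$ modulo $1$ for all $j\ge l$. This vector is admissible, since $b_j\cdot y=0$ and $2^jw_{j-1}\cdot y\in\bb Z$ for $j\ge l$. By Proposition \ref{p02} and Lemma \ref{l01}, the set $E_\theta$ carries a stationary measure for each dyadic $\theta\in\bb T$.
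\end{proof}

\appendix

\section{The hierarchy of resonances}
\label{secA}

This appendix proves Proposition \ref{p03}, and we assume throughout that (U) fails. The links are built backwards: we show that each strong resonance can be reached from a lower one. The first lemma treats the scales $N$ at which the cube of radius $N$ contains no strong resonance.

\begin{lemma}
\label{l03}
Fix integers $A\ge4$, $S\ge1$, and $\epsilon>0$. The following holds for all sufficiently large $N\in\bb R$. Assume that
\begin{equation}
\label{26}
|L(v)|\ge N^{-A}\quad\text{for all}\;\;v\in\bb Z^{d+1}\;\;\text{with}\;\;0<|v|\le N\;.
\end{equation}
Then there exist primitive vectors $k$, $m^*\in\bb Z^{d+1}$ and an integer decomposition $m^*=v_0+\sum_{i=1}^en_i^*v_i$, $1\le e\le d$, such that, with $V=\max_{0\le i\le e}|v_i|$:
\begin{enumerate}
\item[{\rm (i)}] $V\le N$, $|n_i^*|\le N^A$, $|m^*|\le N^A$ and $|L(m^*)|\le N^{-S}$;
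\item[{\rm (ii)}] $|k|\le|v_i|$ and $(n_i^*)^2|L(v_i)|\le|v_i|^{-S}$ for $1\le i\le e$;
\item[{\rm (iii)}] $|L(k)|\le\min\{\epsilon,V^{-S}\}$, and $|L(v_i)|\le V^{-S}$ for $0\le i\le e$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m\in\bb Z^d\setminus\{0\}$, let $\bar m\in\bb Z^{d+1}$ be the vector which projects on $m$ and satisfies $|L(\bar m)|=\Vert m\cdot\alpha\Vert$. Since $\alpha\in[0,1)^d$, we have $|\bar m|\le d\,|m|$.

Let $\Gamma=4S$, $\delta=\Gamma^{-d-1}$ and $N_0=\lfloor N^\delta\rfloor$. Fix $r\ge2S$ such that $\delta r>A+S$. As (U) fails, for large $N$ there is a non-zero vector $m=b+\sum_in_ik_i\in\mc A_r(N_0)$ such that
\begin{equation}
\label{27}
|L(\bar m)|\;<\;N_0^{-r}\;\le\;N^{-A-S}\;.
\end{equation}

We first separate the large coefficients from the small ones. Among the $d+1$ disjoint intervals $(N_0^{\Gamma^j},N_0^{\Gamma^{j+1}}]$, $0\le j\le d$, one contains none of the numbers $|n_i|$. Write it as $(K,K^\Gamma]$, so that $N_0\le K$ and $K^\Gamma\le N$. Relabel the indices so that $|n_i|>K^\Gamma$ for $i\le e$ and $|n_i|\le K$ for $i>e$. The vector $b^*=b+\sum_{i>e}n_ik_i$ has norm at most $(d+1)K^2$. If $e=0$, then $|\bar m|\le d(d+1)K^2\le N$, and \eqref{27} contradicts \eqref{26}. Hence $e\ge1$.

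For $1\le i\le e$, set $v_i=\bar k_i$. Then $|v_i|\le dK$ and, by \eqref{04},
\begin{equation}
\label{28}
|L(v_i)|\;\le\;|n_i|\,|L(v_i)|\;\le\;1/|n_i|\;\le\;K^{-\Gamma}\;.
\end{equation}
Let $w=\bar m-\sum_{i\le e}n_iv_i$. By \eqref{27} and \eqref{28}, $|L(w)|\le(d+1)K^{-\Gamma}$. As $w$ projects on $b^*$, it follows that $|w|\le d|b^*|+1$.

Write $\bar m=\gamma\,m^*$, where $\gamma\ge1$ is an integer and $m^*$ is primitive. Let $n_i^*$ be the number $n_i/\gamma$ rounded towards zero, and set
\begin{equation*}
v_0\;=\;m^*-\sum_{i=1}^en_i^*v_i\;=\;\frac w\gamma+\sum_{i=1}^e\Big(\frac{n_i}\gamma-n_i^*\Big)\,v_i\;.
\end{equation*}
This integer vector satisfies $|v_0|\le|w|+d^2K$ and $|L(v_0)|\le(2d+1)K^{-\Gamma}$. For large $N$, therefore, $V\le K^3\le N$ and $|L(v_i)|\le K^{-3S}\le V^{-S}$ for $0\le i\le e$.

Let $k$ be obtained by dividing the shortest of $v_1,\dots,v_e$ by the greatest common divisor of its coordinates. Then $|k|\le|v_i|$ for $1\le i\le e$, and $|L(k)|\le K^{-\Gamma}$. This proves (iii).

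By \eqref{28} and the total irrationality of $\alpha$, we have $|k_i|\ge d$ for $1\le i\le e$ once $N$ is large. Thus $|v_i|\le|k_i|^2$, and \eqref{04} gives $(n_i^*)^2|L(v_i)|\le|k_i|^{-r}\le|v_i|^{-S}$. This proves (ii).

By (ii) and \eqref{26}, $|n_i^*|\le N^{A/2}$, so that $|m^*|\le N+dN^{1+A/2}\le N^A$. The last bound in (i) follows from \eqref{27}.
\end{proof}

For an integer $s\ge1$, call a vector $m\in\bb Z^{d+1}$ \emph{$s$-resonant} if it is primitive and $|L(m)|\le|m|^{-360s^2}$. There are infinitely many such vectors. Indeed, otherwise $\alpha$ would be Diophantine, and (U) would hold by Theorem \ref{mt2}(a), whose proof does not use this appendix.

\begin{lemma}
\label{l04}
Fix $s\ge1$, and let $m$ be $s$-resonant with $H=|m|$ sufficiently large. There exists an $s$-resonant vector $k$, with $2\le|k|<H$ and $|L(k)|\le1/s$, from which $m$ is reached by one or two consecutive links of order $s$. Moreover:
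\begin{enumerate}
\item[{\rm (i)}] the first link has scale at least $|k|^{120s}$;
\item[{\rm (ii)}] the last link has size at most $H^{20s}$;
\item[{\rm (iii)}] if there are two links, the scale of the second is at least the sixth power of the size of the first.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=120s$, $A=360s^2$, $S=2400s^3$ and $N=H^{1/B}$, so that
\begin{equation*}
N^A=H^{3s}\;,\qquad N^S=H^{20s^2}\;.
\end{equation*}
In both cases below, $|k|\le N$, and $|L(k)|$ is arbitrarily small for large $H$. In particular, $|L(k)|\le1/s$ and $|k|\ge2$. We denote by $t$ the power of $2$ in $[\,|k|^B,2|k|^B)$, and note that $t\le2H$.

\smallskip\noindent{\bf Case A}: Condition \eqref{26} fails. Then there is a primitive $k$ with $|k|\le N$ and $|L(k)|<N^{-A}$, and this vector is $s$-resonant. Consider the trivial decomposition $m=v_0$. Here $tV\le2H^2\le H^3$, while $|L(k)|$ and $|L(m)|$ are at most $H^{-3s}$. We have thus a link from $k$ to $m$ of order $s$, scale $t$ and size at most $2H$.

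\smallskip\noindent{\bf Case B}: Condition \eqref{26} holds. Let $k$, $m^*$ and the decomposition of $m^*$ be given by Lemma \ref{l03}. The vector $k$ is $s$-resonant because $|L(k)|\le V^{-S}\le|k|^{-A}$.

Since $t\le|k|^{B+1}$, we have $t|v_i|\le|v_i|^{B+2}$ for $1\le i\le e$, and $tV\le V^{B+2}$. As $(B+2)s\le S$, assertions (ii) and (iii) of Lemma \ref{l03} imply \eqref{20} and \eqref{21}. The decomposition is therefore a link from $k$ to $m^*$ of order $s$ and scale $t$. Its size is at most $\max\{2H,N^A\}=H^{3s}$.

Let $t'$ be the power of $2$ in $[H^{18s},2H^{18s})$. Then $t'H\le H^{20s}$, while $|L(m^*)|$ and $|L(m)|$ are at most $H^{-20s^2}$. Hence the trivial decomposition $m=v_0$ is a link from $m^*$ to $m$ of order $s$, scale $t'$ and size at most $H^{20s}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p03}]
Choose integers $H_1<H_2<\cdots$ such that Lemma \ref{l04} applies with parameter $s$ whenever $H\ge H_s$, and such that $[H_s,H_{s+1})$ contains the norm of some $s$-resonant vector. For $|m|\ge H_1$, let $s(m)=\max\{s:H_s\le|m|\}$. Denote by $\mc G$ the set of vectors $m$ with $|m|\ge H_1$ which are $s(m)$-resonant. This set is infinite.

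For each $m\in\mc G$, select a vector $k$ by Lemma \ref{l04} with $s=s(m)$, and call it the parent of $m$. As $|k|<|m|$ and $k$ is $s(m)$-resonant, either $k\in\mc G$ or $|k|<H_1$. We obtain an infinite forest with finitely many roots.

If $m$ is a child of $k$, then $s(m)\le1/|L(k)|$, which bounds $|m|$. Each vertex has therefore finitely many children. By K\"onig's lemma, there is an infinite sequence $k_0,k_1,\dots$ in which $k_{n-1}$ is the parent of $k_n$. The norms $|k_n|$ increase strictly, so that $s(k_n)$, $n\ge1$, is non-decreasing and tends to infinity.

Concatenate the links which lead from $k_{n-1}$ to $k_n$, $n\ge1$. Their orders tend to infinity. Within one block, the second condition in \eqref{22} is assertion (iii) of Lemma \ref{l04}. The last link of the $n$-th block has size at most $|k_n|^{20s(k_n)}$, and the first link of the next block has scale at least $|k_n|^{120s(k_{n+1})}$. Hence this condition also holds between blocks, and the proposition is proved.
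\end{proof}

\end{document}
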